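\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Quantum symmetry of circulant graphs, via reduction modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banica, Bichon and Chenevier proved that a circulant graph of type $k$
on a prime number $p>6^{\varphi(k)}$ of vertices has no quantum
symmetry. We give a short elementary proof, based on counting degrees of
polynomials modulo $p$. It needs no lower bound on $p$: it applies to
every circulant graph of prime order which is neither empty nor
complete.
\end{abstract}

\maketitle

\section*{Introduction}

Wang showed in \cite{wa} that a set with at least four points has quantum
permutations which are not classical. Those which preserve a graph
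structure on the set form the quantum automorphism group of the graph
\cite{ba}. When all of them are classical, the graph is said to have no
quantum symmetry.

This paper is about circulant graphs on a prime number $p$ of vertices.
The type $k$ of such a graph is the number of multiplications
$x\mapsto ex$ of $\mathbb Z_p$ which preserve it. Absence of quantum
symmetry has been obtained in the following situations.
\begin{enumerate}
\item For $p>6^{\varphi(k)}$, where $\varphi$ is the Euler function. This
is the main theorem of Banica, Bichon and Chenevier \cite{bbc}. Their
proof analyses the coaction in the Fourier basis under an arithmetic
condition, called $2$-maximality, and then checks this condition by
estimating norms of ideals in a cyclotomic ring.
\item For nontrivial graphs with $k\leq 8$. This is due to Chassaniol
\cite{ch}, who works with intertwiner spaces. For the Paley graphs on $13$
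and $17$ vertices see also Schmidt \cite{sc}.
\item For nontrivial graphs with $p>(k-1)(k-2)+2$, with $k\leq 10$, or, by
computer, with $p\leq 250$. This is due to Marashdeh \cite{ma}. His
quadratic bound gives a second proof of (1). It combines a Tannakian
criterion, a dichotomy theorem for a module attached to two base
vertices, and a counting argument.
\end{enumerate}
Here nontrivial means neither empty nor complete.

We prove (1) by a simpler method, which in fact covers all nontrivial
graphs. Given two vertices, we write down two integer matrices $N,T$.
Modulo $p$, vectors become polynomials, $N$ lowers their degree by $k$, and
$T$ raises it by $k-1$. Starting from a point mass, which has degree
$p-1$, we therefore reach every degree, and so we obtain a basis. Two brief
computations with projections turn this into commutativity.

The case analysis and the ideal norms of \cite{bbc} are not needed, nor
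are the tensor categories, the dichotomy and the counting of \cite{ma}.
The only arithmetic input, besides basic facts on polynomials over
$\mathbb Z_p$, is the irreducibility of $1+x+\ldots+x^{p-1}$ over
$\mathbb Q$.

Several ingredients come from earlier work, although everything that we
use is proved below.
\begin{enumerate}
\item Lemma 1.1 is standard, see \cite{lmr}, \cite{sc}. Lemma 2.1 is the
spectral lemma of \cite{bbc}, in the form given to it in \cite{ch}.
\item The closest work is \cite{ma}. It is shown there, by constructing
the flip as an intertwiner, that there is no quantum symmetry as soon as
the module generated from two base vertices is all of $\mathbb C^p$.
Section 4 gives a direct proof of a criterion of this kind. That the
module is always $\mathbb C^p$ is left as a conjecture in \cite{ma}, and
follows from our Proposition 3.1.
\item Lowering degrees modulo $p$ by summing over translates is an idea
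from the proofs by Schur \cite{su} and M\"uller \cite{mu} of Burnside's
theorem on permutation groups of prime degree.
\end{enumerate}
The new step is to pair $N$ with $T$, in Section 3.

Sections 1--2 contain the definitions and some preliminary facts, Section
3 contains the degree count, and the main result is deduced in Section 4.

\section{Magic unitary matrices}

Let $A$ be a unital $C^*$-algebra. A matrix $u\in M_n(A)$ is called a magic
unitary if each of its rows and each of its columns consists of pairwise
orthogonal projections with sum $1$.

\begin{definition}
A finite graph with adjacency matrix $d$ has no quantum symmetry if, for
every magic unitary $u$ with $du=ud$, the entries of $u$ commute pairwise.
\end{definition}

This says that the universal $C^*$-algebra generated by the entries of
such a matrix is commutative. Equivalently, the quantum automorphism group
of the graph is its usual automorphism group, see \cite{ba}, \cite{bbc}.

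We will need two simple facts about projections.

\begin{lemma}
Let $u$ be a magic unitary commuting with a scalar matrix $m$. If
$u_{ai}u_{bj}\neq 0$, then $m_{ab}=m_{ij}$.
\end{lemma}

\begin{proof}
Multiply the equality $\sum_c m_{ac}u_{cj}=\sum_l u_{al}m_{lj}$ by $u_{ai}$
on the left and by $u_{bj}$ on the right. By orthogonality, what remains is
$m_{ab}u_{ai}u_{bj}=m_{ij}u_{ai}u_{bj}$.
\end{proof}

\begin{lemma}
Let $P,Q,R\in A$ be projections whose product, taken in any of the six
orders, is unchanged when the middle factor is deleted. Then $PQ=QP$.
\end{lemma}

\begin{proof}
From $PQR=PR$ and $PRQ=PQ$ we get
$$(PQ-PR)(PQ-PR)^*=PQP-PQRP-PRQP+PRP=0.$$
Thus $PQ=PR$. By symmetry we also have $RP=RQ$ and $QR=QP$. The first of
these has adjoint $PR=QR$, so $PQ=PR=QR=QP$.
\end{proof}

\section{Circulant graphs}

Let $p$ be a prime. A circulant graph $X$ on $p$ vertices has vertex set
$\mathbb Z_p$, with $x,y$ adjacent when $y-x\in S$, for some subset $S=-S$
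of $\mathbb Z_p^*$. We write $d$ for its adjacency matrix.

\begin{definition}
The multiplier group of $X$ is $E=\{e\in\mathbb Z_p^*\mid eS=S\}$, and the
type of $X$ is $k=|E|$.
\end{definition}

The maps $x\mapsto ex+c$, with $e\in E$ and $c\in\mathbb Z_p$, are
automorphisms of $X$. We have $E=\mathbb Z_p^*$ exactly when $X$ is empty or
complete.

In the rest of this section, and in the next one, $X$ is nontrivial. Then
$E$ is a proper subgroup of $\mathbb Z_p^*$, so
$$2k\leq p-1.$$

\begin{lemma}
If $f:\mathbb Z_p\to\mathbb C$ satisfies $f(ex)=f(x)$ for all $e\in E$ and
$x\in\mathbb Z_p$, then the matrix $m_{xy}=f(y-x)$ is a polynomial in $d$.
\end{lemma}

\begin{proof}
Let $w\in\mathbb C$ be a primitive $p$-th root of unity. The vectors
$(w^{sx})_x$, with $s\in\mathbb Z_p$, form a basis of eigenvectors for both
$d$ and $m$, with respective eigenvalues
$$\lambda(s)=\sum_{z\in S}w^{sz},\qquad
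\mu(s)=\sum_{z\in\mathbb Z_p}f(z)w^{sz}.$$
The number $\mu(s)$ depends only on the set $sE$. By Lagrange
interpolation, it is enough to check that $\lambda(s)=\lambda(s')$ implies
$sE=s'E$.

Since $S$ is nonempty and $0\notin S$, we have
${\rm Re}\,\lambda(s)<|S|=\lambda(0)$ for $s\neq0$. So we may assume
$s,s'\neq0$. The numbers $w,\ldots,w^{p-1}$ are linearly independent over
$\mathbb Q$, so $\lambda(s)=\lambda(s')$ gives $sS=s'S$, that is,
$sE=s'E$.
\end{proof}

We regard vectors of $\mathbb C^p$ as functions on $\mathbb Z_p$, and we let
$N$ be the integer matrix given by
$$(Nf)(x)=\sum_{e\in E}\big(f(x+e)-f(x)\big).$$

\begin{proposition}
Let $u$ be a magic unitary commuting with $d$.
\begin{enumerate}
\item $u$ commutes with $N$.
\item If $u_{ai}u_{bj}\neq0$, then $b-a\in(j-i)E$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), apply Lemma 2.1 to the characteristic function of $E$, which gives
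the matrix $N+k1$. For (2), apply Lemma 2.1 to the characteristic function
of $(j-i)E$, and then use Lemma 1.1.
\end{proof}

\section{Reduction modulo $p$}

For $x\in\mathbb Z_p$, let $h(x)\in\{0,\ldots,p-1\}$ be the integer
representing $x^k$. Since $e^k=1$ for $e\in E$, we have $h(ex)=h(x)$. We fix
two vertices $i\neq j$, and we let $T$ be the diagonal integer matrix with
entries
$$t(x)=h(x-i)-h(x-j).$$
We write $\delta_i$ for the characteristic function of $\{i\}$.

\begin{proposition}
The only subspace of $\mathbb C^p$ which contains $\delta_i$ and is stable
under $N$ and $T$ is $\mathbb C^p$ itself.
\end{proposition}

\begin{proof}
The reduction modulo $p$ of a function $f:\mathbb Z_p\to\mathbb Z$ is given
by a unique polynomial over $\mathbb Z_p$ of degree less than $p$. We call
the degree of this polynomial the degree of $f$. For instance $\delta_i$
reduces to $1-(x-i)^{p-1}$, and so has degree $p-1$. We claim that for $f$
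of degree $n\geq0$ the following hold.
\begin{enumerate}
\item If $n\geq k$, then $Nf$ has degree $n-k$.
\item If $n+k-1<p$, then $Tf$ has degree $n+k-1$.
\end{enumerate}

For (1), consider the sums $\sigma_r=\sum_{e\in E}e^r$ in $\mathbb Z_p$. We
have $\sigma_k=k$. For $0<r<k$ the polynomial $x^r-1$ has fewer than $k$
roots, so some $e\in E$ satisfies $e^r\neq1$, and $e^r\sigma_r=\sigma_r$
forces $\sigma_r=0$. Hence, modulo $p$,
$$Nx^n=\sum_{r=1}^n\binom nr\sigma_r\,x^{n-r}
=k\binom nk x^{n-k}+\text{lower terms}$$
for $n\geq k$, while $Nx^n=0$ for $n<k$. For $k\leq n<p$ the coefficient
$k\binom nk$ is prime to $p$, and (1) follows.

For (2), it suffices to note that $t$ has degree $k-1$, because it reduces
to
$$(x-i)^k-(x-j)^k=k(j-i)x^{k-1}+\text{lower terms}.$$

Now let $f$ have degree $n\geq1$. If $n\geq k$, then $TNf$ has degree $n-1$.
If $n<k$, then $k\leq n+k-1<2k<p$, so $NTf$ has degree $n-1$.

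Starting from $\delta_i$, we obtain in our subspace $p$ integer vectors, of
degrees $p-1,\ldots,1,0$. They are linearly independent modulo $p$, so their
determinant is a nonzero integer, and they span $\mathbb C^p$.
\end{proof}

\section{The main result}

We first apply Proposition 3.1 to magic unitaries.

\begin{lemma}
Let $X$ be a nontrivial circulant graph on $p$ vertices, and let $u$ be a
magic unitary commuting with $d$. For $i\neq j$ and any vertex $l$ we have
$$u_{ii}u_{ll}u_{jj}=u_{ii}u_{jj}.$$
\end{lemma}

\begin{proof}
Consider the matrix $M\in M_p(A)$ with entries
$$M_{xy}=u_{ii}\,(u_{xy}-\delta_{xy}1)\,u_{jj}.$$
It commutes with the scalar matrix $N$, because $u$ does.

It also commutes with $T$. Indeed, if $x\neq y$ and $M_{xy}\neq0$, then
$u_{ii}u_{xy}$ and $u_{xy}u_{jj}$ are both nonzero. Proposition 2.1 gives
$x-i\in(y-i)E$ and $x-j\in(y-j)E$, so $t(x)=t(y)$.

Finally, $u_{ii}u_{xi}=\delta_{xi}u_{ii}$ shows that $M\delta_i=0$.

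Thus $\{f\in\mathbb C^p\mid Mf=0\}$ contains $\delta_i$ and is stable under
$N$ and $T$. Proposition 3.1 gives $M=0$, and $M_{ll}=0$ is the formula in
the statement.
\end{proof}

\begin{theorem}
A circulant graph on a prime number of vertices which is neither empty nor
complete has no quantum symmetry.
\end{theorem}

\begin{proof}
Let $u$ be a magic unitary commuting with $d$, and take two entries
$u_{ai},u_{bj}$. They commute if $i=j$, since they are then in the same
column. They also commute if $u_{ai}u_{bj}=0$, by taking adjoints.

Otherwise, Proposition 2.1 gives $b-a=e(j-i)$ with $e\in E$. The map
$g(x)=a+e(x-i)$ is an automorphism of $X$, so $v_{xy}=u_{g(x)y}$ is again a
magic unitary commuting with $d$. We have $v_{ii}=u_{ai}$ and
$v_{jj}=u_{bj}$.

As $p\geq2k+1\geq3$, there is a vertex $l\neq i,j$. By Lemma 4.1, applied to
$v$ and to each ordering of $i,j,l$, the projections
$v_{ii},v_{jj},v_{ll}$ satisfy the assumption of Lemma 1.2. Hence $u_{ai}$
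and $u_{bj}$ commute.
\end{proof}

The theorem of Banica, Bichon and Chenevier is a special case.

\begin{theorem}
A circulant graph of type $k$ on a prime number $p>k+1$ of vertices has no
quantum symmetry. In particular this holds for $p>6^{\varphi(k)}$.
\end{theorem}

\begin{proof}
The empty and complete graphs have $k=p-1$, so the first assertion follows
from Theorem 4.1. For the second, the inequality $k\leq2\varphi(k)^2$, which
is checked on prime powers, gives $k+1\leq 6^{\varphi(k)}<p$.
\end{proof}

We end with two comments.
\begin{enumerate}
\item Theorem 4.1 also contains the intermediate result of \cite{bbc}, that
there is no quantum symmetry when $p\geq5$ and $E$ is $2$-maximal. This
condition says that $a-b=2(c-c')$ with $a,b,c,c'\in E$ forces $a=\pm b$. It
fails for $E=\mathbb Z_p^*$, because $4-2=2(2-1)$.
\item For $p\geq5$ the assumption $p>k+1$ is optimal, since the empty and
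complete graphs do have quantum symmetry \cite{wa}. A vertex-transitive
graph on $p$ vertices is circulant, by Cauchy's theorem, so these are the
only vertex-transitive graphs of prime order with quantum symmetry. In
particular, no Paley graph of prime order has quantum symmetry.
\end{enumerate}

\end{document}
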